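# Semiinfinite measures on higher local fields

Claude

*Autonomous unpublished manuscript*

**(0.1)** The purpose of this note is to determine how far Kapranov's theory of semiinfinite measures [K] extends beyond dimension two. Let $F$ be a local field, archimedean or not. Consider the local field
$$K=F((t_1))\cdots((t_m))$$
of dimension $m+1$, its valuation ring $\mathcal O$ with residue field $F$, and the space $V=K^r$. For $m=1$ there is a space $M(V)$ of test measures with the following properties.

**(a)** Translations and multiplications by characters act on $M(V)$, and there is a Fourier transform $M(V)\to M(V^\vee)$.

**(b)** The dual of $M(V)$ contains a Haar measure on $\mathcal O^r$ (a vacuum vector), unique up to a scalar. The Haar measures on commensurable subspaces are related by integration (the Fubini condition).

**(c)** The group $GL(V)$ of continuous automorphisms acts projectively on $M(V)$.

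This space was constructed in [K] over $\mathbb R$ and $\mathbb C$, and in [GK], [Kz] over nonarchimedean fields. Osipov and Parshin [OP1-2] extended the theory to all 2-dimensional local fields and to the adeles of surfaces; see also [LZ]. The problem of doing the same in every dimension goes back to Parshin [P]. It is Problem 2 of [OP1], where an extension to the categories $C_n$ of [O] is described as more difficult but still possible.

**(0.2)** We show that the theory extends to all dimensions with a weaker form of (c), and that (c) itself fails from dimension three on. The terms used below are defined in (1.3) and (2.2).

**Theorem A.** *For all $m$ and $r$ there is a space $M(V)$ with properties (a) and (b), on which $GL_r(K)$ acts projectively. For $m=1$ it is the space of [K].*

There is also a larger space on which all of $GL(V)$ acts, through an extension with abelian but noncentral kernel. There every closed subspace has a Haar measure, and direct and inverse images exist without compactness assumptions (Theorem 2.3.1).

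**Theorem B.** *Let $m\ge2$, and let $N$ be a direct summand of the higher Tate space $V$. Suppose we ask for a Heisenberg module with a compatible projective action of $GL(V)$, in which the Haar measures on $N$ form a nonzero finite-dimensional space and the Fubini condition holds. Such a module exists if and only if $N$ has finite dimension or finite codimension.*

*For $N=\mathcal O^r$, no such module exists even if $GL(V)$ is replaced by the subgroup generated by $t_1$, $t_2$, one scalar, and one automorphism of the field $K$.*

In particular, for $m\ge 2$ no space has properties (a), (b) and (c). The obstruction persists when (b) is replaced by other natural requirements, such as being a limit of the 2-dimensional spaces (4.4). We also give a necessary and sufficient condition for existence which applies to any group of symmetries and any closed subspace (Theorem 3.2.1).

**(0.3)** The reason for Theorem B is simple. The Fubini condition forces the operators corresponding to $t_1$ and to a scalar $\lambda\in F^*$ to commute only up to the factor $|\lambda|^r$. This is the anomaly of [K]. If $m\geq 2$, the substitution $t_2\mapsto t_1t_2$ exhibits $t_1$ as a commutator of two transformations which commute with $\lambda$. The two operators must then commute exactly. For general $N$ we replace this substitution by an Eilenberg swindle, of the kind familiar from the $K$-theory of Tate spaces [S]. A similar substitution appears in dimension two in [OP3].

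**(0.4)** Haar theories and the limit construction of §2 are due to Kapranov. We only apply them to more subspaces. In arbitrary dimension, Deitmar [D] constructed spaces of smooth functions, which the Fourier transform exchanges with spaces of distributions. He also defined test functions depending on the choice of a discrete cocompact subobject. Measures with values in iterated Laurent series were introduced by Fesenko [F] and developed in [Mo], [MZ] and elsewhere. They are of a different nature and do not reduce to [K] for $m=1$. For 2-Tate spaces, [AK] and [FZ] construct actions on higher gerbes and on categories. Theorem B shows that, for measures, one cannot return from that level to a single projective representation of the kind described in (0.1).

We do not treat fields such as $\mathbb Q_p\{\{t_1\}\}\{\{t_2\}\}$, which are not iterated Laurent series fields over a local field, nor adelic spaces.

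## §1. Dual pairs and Haar theories

**(1.1) Definitions.** Let $|\cdot|$ be the module of $F$, and fix a nontrivial unitary character $\psi$ of $F$. For a finite-dimensional $F$-space $A$, let $S(A)$ be the complex Schwartz–Bruhat space. It has its usual topology, which is the finest locally convex one if $F$ is nonarchimedean. Let $\mu(A)$ be the complex line spanned by the Haar measures. We use the identifications $\mu(A)=\mu(A')\otimes\mu(A/A')$ for $A'\subset A$ and $\mu(A^*)=\mu(A)^{-1}$, the latter depending on $\psi$.

A *dual pair* [Ma] consists of two $F$-spaces $V,V^\vee$ with a nondegenerate pairing. Let $\operatorname{Aut}(V)$ be the group of linear automorphisms of $V$ whose transposes are automorphisms of $V^\vee$. A subspace $N\subset V$ is *closed* if $N=N^{\perp\perp}$. A subspace containing a closed subspace of finite codimension is closed.

A *window* is a pair $w=(N_1,N_2)$ of closed subspaces with $N_1\subset N_2$ and $\dim N_2/N_1<\infty$. In this case $N_1^\perp/N_2^\perp=(N_2/N_1)^*$. We write $(N_1',N_2')\ge(N_1,N_2)$ if $N_1'\subset N_1$ and $N_2\subset N_2'$.

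Two closed subspaces are *commensurable* if their intersection has finite codimension in both. An equivalence class for this relation will be called a *class*, and a union of classes a *family*. The windows of one class form a directed set.

**(1.1.1) Example.** If $V$ is locally linearly compact, its open linearly compact subspaces form a class. We call them *lattices*. This is the class used in [K].

**(1.2) Haar theories and anomalies.**

**(1.2.1) Definition.** *A Haar theory $h$ on a family $\mathcal N$ consists of complex lines $h(N)$, $N\in\mathcal N$, and isomorphisms*
$$h(N_1)\otimes\mu(N_2/N_1)\longrightarrow h(N_2)$$
*for all windows in $\mathcal N$, which are transitive for nested triples.*

A member $N$ of a class $C$ defines a Haar theory on $C$ by
$$h_N(N')=\mu\big(N'/(N\cap N')\big)\otimes\mu\big(N/(N\cap N')\big)^{-1}.$$
An isomorphism between two Haar theories on $C$ is the same as an isomorphism between their values at one member of $C$. Hence every family has a Haar theory, unique up to isomorphism.

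Let $G\subset\operatorname{Aut}(V)$ be a subgroup preserving $\mathcal N$. Let $\widetilde G_h$ be the group of pairs $(g,\theta)$, where $g\in G$ and $\theta$ is a system of isomorphisms $h(N)\to h(gN)$ compatible with the structure maps. We have an extension
$$1\to\prod_{C\subset\mathcal N}\mathbb C^*\to\widetilde G_h\to G\to1.\tag{1.2.2}$$

Now let $G\subset\operatorname{Aut}(V)$ be arbitrary, and let $G_C$ be the stabilizer of a class $C$. Then (1.2.2), applied to $G_C$ and $C$, is a central extension $\widetilde G_C$ of $G_C$ by $\mathbb C^*$. Since $\mathbb C^*$ is divisible, such extensions are classified by homomorphisms $H_2(G_C,\mathbb Z)\to\mathbb C^*$. The homomorphism $\kappa_C$ corresponding to $\widetilde G_C$ will be called the *anomaly* of $C$. It takes values in $\mathbb R_{>0}$, because the construction of $h_N$ can be carried out with positive measures.

**(1.3) Higher Tate spaces.** We use a concrete form of the categories of [O]. Let $\mathcal T_0$ be the category of finite-dimensional $F$-spaces. An object of $\mathcal T_m$ is a sequence $(V_i)_{i\in\mathbb Z}$ of objects of $\mathcal T_{m-1}$. Its underlying space consists of the formal sums $\sum v_i$ with $v_i=0$ for $i\ll0$. A morphism is a matrix of morphisms $A_{ji}:V_i\to V'_j$ with finitely many nonzero entries in each quadrant $\{i\ge a,\ j\le b\}$.

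The category $\mathcal T_m$ is additive, with duality $(V^\vee)_i=(V_{-i})^\vee$. Thus every object is a dual pair, and its automorphism group $GL(V)$ lies in $\operatorname{Aut}(V)$. Direct summands are understood in $\mathcal T_m$; they are closed subspaces. For $m=1$ the morphisms are the continuous linear maps.

The field $K$ is an object of $\mathcal T_m$, and multiplications by its elements are morphisms. So $GL_r(K)\subset GL(K^r)$. We have $K^r\simeq K$ in $\mathcal T_m$, by interleaving the powers of $t_1$.

Write $t^\gamma$, $\gamma\in\mathbb Z^m$, for the monomials, and $e_1,\dots,e_m$ for the basis of $\mathbb Z^m$. Order $\mathbb Z^m$ lexicographically, comparing the last coordinates first. For $\Sigma\subset\mathbb Z^m$, the space $K_\Sigma$ of series supported in $\Sigma$ is a direct summand of $K$. In particular $\mathcal O=K_{\{\gamma\ge0\}}$, and its maximal ideal is $t_1\mathcal O$. We identify $K^\vee$ with $K$ by taking the coefficient of $t^{-e_1}$ in the product. Then $\mathcal O^\perp=\mathcal O$.

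## §2. Measures and the Fourier transform

**(2.1) The space of measures.** Let $h$ be a Haar theory on a family $\mathcal N$. For a window $w=(N_1,N_2)$ in $\mathcal N$ put
$$M_w=S(N_2/N_1)\otimes h(N_1)^{-1}.$$
For $w'=(N_1',N_2')\ge w$ define $M_{w'}\to M_w$ by restricting to $N_2/N_1'$ and then integrating along $N_1/N_1'$. The measure for the integration is supplied by the identification $h(N_1')^{-1}=\mu(N_1/N_1')\otimes h(N_1)^{-1}$. These maps are transitive by Fubini's theorem. Put
$$M_h(V)=\varprojlim_w M_w,\tag{2.1.1}$$
with the projective limit topology, and let $D_h(V)$ be the continuous dual. The space $M_h(V)$ is a product of factors indexed by the classes in $\mathcal N$. For $F=\mathbb R$ and the class of lattices, it is the complexification of the space (2.3.1) of [K].

**(2.1.2) Lemma.** *Each projection $M_h(V)\to M_w$ is surjective. Consequently $D_h(V)$ is the direct sum, over the classes, of the unions of the duals $M_w^*$.*

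*Proof:* Fix $N\in\mathcal N$ and a linear projection $\pi:V\to N$. Choose a basis $(v_i)$ of $\ker\pi$, and elements $f_j\in V^\vee$ giving a basis of $V^\vee/N^\perp$. For finite sets of indices $I,J$, the windows
$$\Big(N\cap\bigcap_{j\in J}\ker f_j,\ \ N+\sum_{i\in I}Fv_i\Big)$$
are cofinal in the class of $N$. Their quotients have as coordinates the coefficients $x_i$ of $v-\pi v$ and the functions $y_j=f_j(\pi v)$. The transition maps set some of the $x_i$ equal to $0$ and integrate over some of the $y_j$.

Choose $\varphi_0\in S(F)$ with $\varphi_0(0)=\int\varphi_0=1$. A function on one of these windows extends to a compatible system by multiplying it by $\varphi_0$ in each additional coordinate. Since all transition maps are surjective, the first assertion follows. The second is the usual description of the dual of a projective limit. Q.E.D.

**(2.2) Heisenberg modules.** We now isolate the properties (0.1)(a)–(c) as axioms.

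**(2.2.1) Definition.** *A Heisenberg module over $V$ is a Hausdorff locally convex complex space $M$, with representations $v\mapsto\tau_v$ of $V$ and $f\mapsto\chi_f$ of $V^\vee$ by continuous operators, such that*
$$\tau_v\chi_f=\psi(f(v))\,\chi_f\tau_v .$$
*A Haar measure on a closed subspace $N$ is a continuous functional $\ell$ on $M$ with $\ell\tau_v=\ell$ for $v\in N$ and $\ell\chi_f=\ell$ for $f\in N^\perp$. The space of these is denoted $E(N)$.*

The two conditions say that $\ell$ is invariant under $N$ and supported on $N$. No continuity in $v$ or $f$ is required, and the topology of $M$ may be a weak one.

**(2.2.2) Definition.** *The module $M$ satisfies the Fubini condition along a class $C$ if the following holds for every window $(N_1,N_2)$ in $C$ and every $\ell\in E(N_1)$. For each $\varphi\in M$ the function $x\mapsto\ell(\tau_x\varphi)$ on $N_2/N_1$ is continuous and integrable, and the functional*
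$$I(\ell\otimes dx):\ \varphi\longmapsto\int_{N_2/N_1}\ell(\tau_x\varphi)\,dx$$
*is continuous.*

**(2.2.3) Definition.** *Let $G\subset\operatorname{Aut}(V)$. The module $M$ is $G$-covariant if it carries a projective representation $g\mapsto T_g$ by continuous operators with*
$$T_g\tau_vT_g^{-1}=\tau_{gv},\qquad T_g\chi_fT_g^{-1}=\chi_{f\circ g^{-1}}.$$

We write $g\cdot\ell=\ell\,T_g^{-1}$. This operator maps $E(N)$ isomorphically onto $E(gN)$.

The space $M_h(V)$ is a Heisenberg module. Indeed, the windows with $v\in N_2$ and $f\in N_1^\perp$ are cofinal in every class. On them we put
$$(\tau_v\varphi)(x)=\varphi(x+v),\qquad(\chi_f\varphi)(x)=\psi(f(x))\varphi(x),$$
and these operators commute with the transition maps.

**(2.3) Properties of $M_h(V)$.** Define a Haar theory $h^\vee$ on the family $\{N^\perp:N\in\mathcal N\}$ by $h^\vee(N^\perp)=h(N)$, using $\mu(A^*)=\mu(A)^{-1}$. If $V_1\subset V_2$ are closed, then $V_2/V_1$ and $V_1^\perp/V_2^\perp$ form a dual pair. The closed subspaces of $V_2/V_1$ are the $N/V_1$ with $N$ closed and $V_1\subset N\subset V_2$. So $h$ restricts to $V_2/V_1$.

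**(2.3.1) Theorem.** *(a) In $M_h(V)$ we have $E(N)=h(N)$ for $N\in\mathcal N$, and $E(N)=0$ for other closed $N$. The Fubini condition holds, and the maps $I$ are the structure maps of $h$.*

*(b) If $G$ preserves $\mathcal N$, then $\widetilde G_h$ acts on $M_h(V)$, with the commutation relations of (2.2.3). The kernel of (1.2.2) acts by a scalar on each factor.*

*(c) There is a $\widetilde G_h$-equivariant isomorphism $\mathcal F:M_h(V)\to M_{h^\vee}(V^\vee)$ with $\mathcal F\chi_f=\tau_f\mathcal F$ and $\mathcal F\tau_v=\chi_{-v}\mathcal F$. Its square is induced by $x\mapsto-x$. Its transpose takes the Haar measures on $N^\perp$ to those on $N$ (the Poisson formula).*

*(d) Let $\mathcal N$ consist of all closed subspaces. For all closed $V_1\subset V_2$ there is a map $M_h(V)\to M_h(V_2/V_1)$, whose transpose takes the Haar measures on $N/V_1$ to those on $N$. These maps are transitive and commute with $\mathcal F$.*

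For $V_1=0$ the map in (d) is restriction to $V_2$. For $V_2=V$ it is integration along $V_1$. Transitivity includes the base change rule.

*Proof:* (a) The summands of $D_h(V)$ are invariant under all $\tau_v$ and $\chi_f$. So it is enough to consider a nonzero $\ell\in E(N)$ lying in some $M_w^*$, with $w=(N_1,N_2)$. Such an $\ell$ is also fixed by $\tau_v$ for $v\in N_1$ and by $\chi_f$ for $f\in N_2^\perp$.

If a nonzero functional is fixed by all $\tau_{av}$ and $\chi_{af}$, $a\in F$, the commutation relation gives $f(v)=0$. Hence $N^\perp$ annihilates $N_1$, and $N_2^\perp$ annihilates $N$. That is, $N_1\subset N\subset N_2$.

Now $\ell$ is a tempered distribution on $N_2/N_1$. It is invariant under translation by $N/N_1$ and under multiplication by the characters trivial on $N/N_1$. It is therefore a multiple of integration over $N/N_1$. In other words, it lies in $M_{(N,N)}^*=h(N)$. Conversely, $h(N)\subset E(N)$ by definition.

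For $\ell\in h(N_1)$, the function $x\mapsto\ell(\tau_x\varphi)$ is the component of $\varphi$ in $M_w$, paired with $\ell$. This gives the assertions about the Fubini condition.

(b) An element $(g,\theta)$ maps $M_w$ to $M_{gw}$ by transport of structure.

(c) Put $A=N_2/N_1$. The usual Fourier transform, with kernel $\psi(f(x))$, is an isomorphism
$$M_w=S(A)\otimes\mu(A)\otimes h(N_2)^{-1}\longrightarrow S(A^*)\otimes h(N_2)^{-1}=M_{(N_2^\perp,N_1^\perp)}.$$
It exchanges restriction and integration, so it passes to the limit. Each of the stated identities is checked on one window, the last one on the window $(N,N)$.

(d) The windows of $V_2/V_1$ are the windows of $V$ lying between $V_1$ and $V_2$. The map forgets the components at all other windows. Q.E.D.

For $F=\mathbb R$, differentiation shows that $E(N)$ consists of vacuum vectors for the Heisenberg Lie algebra. So (a) extends Proposition 2.4.3 of [K] to all closed subspaces.

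## §3. The anomaly as an obstruction

**(3.1) Integration of Haar measures.** In this section $M$ is an arbitrary Heisenberg module satisfying the Fubini condition along a class $C$.

**(3.1.1) Lemma.** *For every window in $C$, the map $I$ is an injection*
$$E(N_1)\otimes\mu(N_2/N_1)\longrightarrow E(N_2).$$
*These maps are transitive. If $M$ is $G$-covariant, then $g\cdot I(\ell\otimes dx)=I(g\cdot\ell\otimes g_*dx)$ for $g\in G_C$.*

*Proof:* The functional $I(\ell\otimes dx)$ is fixed by $\tau_v$, $v\in N_2$, because $dx$ is translation invariant. For $f\in N_1^\perp$ we have
$$I(\ell\otimes dx)(\chi_f\varphi)=\int_{N_2/N_1}\psi(f(x))\,\ell(\tau_x\varphi)\,dx.$$
Taking $f\in N_2^\perp$, we see that $I(\ell\otimes dx)\in E(N_2)$.

As $f$ runs over $N_1^\perp$, the right side is the Fourier transform of the continuous integrable function $\ell(\tau_x\varphi)$. If $I(\ell\otimes dx)=0$ with $dx\neq0$, this function vanishes. Evaluating it at $x=0$ gives $\ell(\varphi)=0$.

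Transitivity is Fubini's theorem, and the last assertion is a change of variables. Q.E.D.

**(3.1.2) Remark.** Suppose that $\dim E(N)=1$ for all $N\in C$, and that the functions in (2.2.2) are Schwartz functions. By the lemma, $h=E$ is a Haar theory. These functions then define a linear map $M\to M_h(V)$ commuting with the $\tau_v$, the $\chi_f$ and the action of $\widetilde G_C$. Its kernel consists of the vectors killed by all translates of Haar measures. In this sense the axioms force the construction (2.1.1).

**(3.2) The criterion.**

**(3.2.1) Theorem.** *Let $G\subset\operatorname{Aut}(V)$ be any subgroup and $C$ any class. The following are equivalent.*

*(i) There is a $G$-covariant module satisfying the Fubini condition along $C$, with $\dim E(N)=1$ for all $N\in C$.*

*(ii) The same holds with $\dim E(N)=d$ for all $N\in C$, for some $0<d<\infty$.*

*(iii) The anomaly $\kappa_C$ is trivial on the kernel of $H_2(G_C,\mathbb Z)\to H_2(G,\mathbb Z)$.*

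*In this case the module in (i) can be taken to be $M_h(V)$, for a Haar theory $h$ on the family $G\cdot C$.*

*Proof:* Clearly (i) implies (ii). Assume (ii). The projective action on the dual of $M$ defines a central extension $\widetilde G$ of $G$, with some class $\eta:H_2(G,\mathbb Z)\to\mathbb C^*$. By (3.1.1) the maps $I$ are isomorphisms.

The lines $\Lambda^dE(N)$ therefore satisfy the axioms (1.2.1) with $\mu^{\otimes d}$ in place of $\mu$. So they form a system isomorphic to the $d$-th tensor power of a Haar theory on $C$. The preimage of $G_C$ in $\widetilde G$ acts on this system, a central element $z$ acting by $z^d$. Hence $\kappa_C^d$ is the pullback of $\eta^d$ to $H_2(G_C,\mathbb Z)$. Thus $\kappa_C^d$ is trivial on the kernel in (iii). Since $\kappa_C$ takes positive values, (iii) follows.

Assume (iii). Since $\mathbb C^*$ is divisible, $\kappa_C$ is the pullback of a homomorphism $H_2(G,\mathbb Z)\to\mathbb C^*$. So there is a central extension $\widetilde G$ of $G$ whose restriction to $G_C$ is $\widetilde G_C$. Let $h_C$ be the Haar theory on $C$ which defines $\widetilde G_C$.

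For $N\in G\cdot C$, consider pairs $(\tilde g,y)$, where $\tilde g\in\widetilde G$ lies over an element $g$ with $g^{-1}N\in C$, and $y\in h_C(g^{-1}N)$. Let $h(N)$ be the set of such pairs modulo the relation
$$(\tilde g\tilde s,y)\sim(\tilde g,\tilde sy),\qquad\tilde s\in\widetilde G_C.$$
This is a line. Transporting the structure maps of $h_C$ by $g$ makes $h$ a Haar theory. The group $\widetilde G$ acts on $h$ by left multiplication, with $\mathbb C^*$ acting by scalars. By (2.3.1)(a),(b), the module $M_h(V)$ satisfies (i). Q.E.D.

**(3.3) The index formula.** Suppose that $G$ contains a scalar $\lambda\in F^*$ and that $M$ is $G$-covariant. Since $\lambda$ is central in $G$, the formula
$$T_gT_\lambda=c(g)\,T_\lambda T_g$$
defines a homomorphism $c:G\to\mathbb C^*$. In particular,
$$c(g)=1\quad\text{for all } g\in[G,G].\tag{3.3.1}$$

**(3.3.2) Proposition.** *Let $N\in C$, and suppose that $d=\dim E(N)$ is finite and nonzero. If $g\in G$ maps $N$ onto a subspace of finite codimension $p$ in $N$, then $c(g)^d=|\lambda|^{pd}$.*

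*Proof:* Fix a Haar measure $dx$ on $N/gN$, and define $J:E(N)\to E(N)$ by $J\ell=I(g\cdot\ell\otimes dx)$. By (3.1.1) it is injective, hence invertible. The scalar $\lambda$ preserves $N$ and $gN$, and $\lambda_*dx=|\lambda|^{-p}dx$. Therefore
$$I(\lambda\cdot\ell'\otimes dx)=|\lambda|^p\,\lambda\cdot I(\ell'\otimes dx)\qquad\text{for }\ell'\in E(gN).$$
Also $g\cdot(\lambda\cdot\ell)=c(g)^{-1}\lambda\cdot(g\cdot\ell)$. So on $E(N)$ we have
$$J\circ\lambda=c(g)^{-1}|\lambda|^p\ \lambda\circ J.$$
Take determinants. Q.E.D.

**(3.3.3) Example.** Let $k=F((t_1))$, and let $M_1=M_h(k)$ for the class of lattices. Let $R_t$ and $R_\lambda$ be the operators on $M_1$ corresponding to $t_1$ and $\lambda$. Taking $N=F[[t_1]]$, we get $R_tR_\lambda=|\lambda|R_\lambda R_t$.

## §4. Higher local fields

**(4.1) The group $GL_r(K)$.** Let $V=K^r$, and let $C$ be the class of $\mathcal O^r$. The family $GL_r(K)\cdot C$ is stable under $N\mapsto N^\perp$. Together with (2.3.1), the next result gives Theorem A.

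**(4.1.1) Theorem.** *For all $m,r\ge1$ there is a Haar theory $h$ on the family $GL_r(K)\cdot C$ such that $M_h(K^r)$ is $GL_r(K)$-covariant.*

We use three standard facts about a commutative local ring $R$.

1. The stable group $SL(R)$ is perfect, and $H_2(SL(R),\mathbb Z)=K_2(R)$ [Mi].
2. The group $K_2(R)$ is generated by the symbols $\{a,b\}$ with $a,b\in R^*$ [SD].
3. If $R$ is a field, the defining relations are bimultiplicativity and $\{a,1-a\}=1$, and they imply $\{a,-a\}=1$ (Matsumoto's theorem, see [Mi]).

*Proof:* We verify (3.2.1)(iii). Put $\mathcal O'=\mathcal O[t_1^{-1}]$. This is a valuation ring of $K$ with residue field $k=F((t_1))$. Let $\mathfrak m$ be its maximal ideal.

The stabilizer of $C$ is $GL_r(\mathcal O')$. Indeed, suppose $g\mathcal O^r\in C$. The quotients of $\mathcal O^r$ and $g\mathcal O^r$ by their intersection are $\mathcal O$-modules of finite length, so they are killed by a power of $t_1$. Hence $g$ and $g^{-1}$ have entries in $\mathcal O'$. The converse is clear.

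The preimages in $\mathcal O'^{\,r}$ of the lattices of $k^r$ belong to $C$ and are permuted by $GL_r(\mathcal O')$. Restricting a Haar theory to them shows that $\kappa_C$ is the pullback of the anomaly of $GL_r(k)$ for the class of lattices. The latter anomalies are compatible with the inclusions $GL_r\subset GL_{r+1}$, as one sees from the map $U\mapsto U\oplus F[[t_1]]$ on lattices. They therefore come from a homomorphism on $H_2(GL(k))$, where $GL$ now denotes the stable group and homology has integer coefficients. So it suffices to show that
$$H_2(GL(\mathcal O'))\to H_2(GL(k))\quad\text{factors through}\quad H_2(GL(\mathcal O'))\to H_2(GL(K)).\tag{4.1.2}$$

For a commutative local ring $R$ we have $GL(R)=SL(R)\rtimes R^*$. The group $R^*$ acts trivially on $H_2(SL(R))$, since on any given $SL_n(R)$ its action is induced by conjugation in $SL_{n+1}(R)$. The Hochschild–Serre spectral sequence gives a decomposition, natural in $R$,
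$$H_2(GL(R))=K_2(R)\oplus H_2(R^*).$$

Every $x\in K^*$ is uniquely of the form $t_2^{a_2}\cdots t_m^{a_m}u$ with $u\in\mathcal O'^*$. Let $\operatorname{sp}:K^*\to k^*$ be the usual specialization homomorphism $x\mapsto u\bmod\mathfrak m$. We claim that $\{\operatorname{sp}x,\operatorname{sp}(1-x)\}=1$ for $x\neq0,1$.

- If $x\in\mathfrak m$, then $\operatorname{sp}(1-x)=1$.
- If $x^{-1}\in\mathfrak m$, then $\operatorname{sp}(1-x)=-\operatorname{sp}x$.
- If $x\in\mathcal O'^*$, then either $\operatorname{sp}x=1$ or $\operatorname{sp}(1-x)=1-\operatorname{sp}x$.

This proves the claim. Thus $\operatorname{sp}$ induces a map
$$K_2(K)\oplus H_2(K^*)\to K_2(k)\oplus H_2(k^*).$$
Since $K_2(\mathcal O')$ is generated by symbols, its composite with the map from $K_2(\mathcal O')\oplus H_2(\mathcal O'^*)$ is reduction modulo $\mathfrak m$. This proves (4.1.2). Q.E.D.

For $m\ge2$ the construction uses the choice of $t_2,\dots,t_m$. The resulting module is a product over the cosets $GL_r(K)/GL_r(\mathcal O')$, so it is reducible under the $\tau_v$ and $\chi_f$ alone.

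**(4.2) Shifts are commutators.** From now on $m\ge2$.

**(4.2.1) Proposition.** *Let $V=K^r=N\oplus N'$ in $\mathcal T_m$, with both summands of infinite dimension. Then there is a commutator $g\in GL(V)$ such that $gN$ is a subspace of codimension $1$ in $N$.*

*Proof:* Let $\mathbb N=\{0,1,2,\dots\}$. For $u\in\{\pm e_1,\dots,\pm e_m\}$ put $B_u=K_{\mathbb Nu}$. Thus $B_u$ is $F[[t_j]]$ or $F[t_j^{-1}]$ for some $j$. Separating even and odd exponents gives $B_u\simeq B_u\oplus B_u$.

*Step 1.* Every infinite-dimensional object $X=(X_i)$ has a direct summand isomorphic to some $B_u$. We prove this for all $m\geq 1$ by induction. If some $X_i$ has infinite dimension, apply the inductive hypothesis to it and move the resulting summand to degree $0$. Otherwise $X_i\ne0$ for infinitely many positive $i$, or for infinitely many negative $i$. Split off a line from each of these and renumber them monotonically. This gives a summand $B_{e_m}$ or $B_{-e_m}$.

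It follows that $N\simeq B_u\oplus N$ and $N'\simeq B_v\oplus N'$ for some $u,v$. Put $B=B_u\oplus B_v$. We obtain an isomorphism $V\simeq B\oplus V$ which takes $N$ to $B_u\oplus N$.

Let $s$ be the automorphism of $B$ defined as follows. It multiplies $B_u$ by $t^u$, sends $1\in B_v$ to $1\in B_u$, and sends $t^{iv}\in B_v$ to $t^{(i-1)v}\in B_v$ for $i\ge1$. Then $g=s\oplus1$ maps $B_u\oplus N$ onto a subspace of codimension $1$ in itself. It remains to show that $g$ is a commutator.

*Step 2.* Since $m\ge2$, there is a basis vector $e$ of $\mathbb Z^m$ independent of $u$. Define $w,\gamma\in\mathbb Z^m$ by
$$(w,\gamma)=\begin{cases}(v,\ u+v)&\text{if }u,v\text{ are independent},\\(v,\ e)&\text{if }v=-u,\\(e,\ 2e)&\text{if }v=u.\end{cases}$$
In each case the rays $\mathbb Nu$ and $w+\mathbb Nv$ are disjoint. If $P$ is their union, the translates $P+i\gamma$, $i\ge0$, are pairwise disjoint.

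Identify $K_P$ with $B$. Let $s_P\in GL(K)$ act as $s$ on $K_P$ and as the identity on the complementary summand. Let $\Theta$ be the permutation of monomials which acts as $t^{i\gamma}s_Pt^{-i\gamma}$ on $P+i\gamma$, for each $i\ge0$, and fixes all other monomials.

This permutation is a translation on each of four pieces of $\mathbb Z^m$: by $u$ on $\mathbb Nu+\mathbb N\gamma$, by $-w$ on $w+\mathbb N\gamma$, by $-v$ on $w+v+\mathbb Nv+\mathbb N\gamma$, and by $0$ elsewhere. So $\Theta$ and its inverse are finite sums of products of monomials and projectors onto summands $K_\Sigma$. Hence $\Theta\in GL(K)$.

The conjugate $t^\gamma\Theta t^{-\gamma}$ acts in the same way as $\Theta$ on the translates with $i\ge1$, and trivially elsewhere. Therefore
$$s_P=\Theta\,t^\gamma\,\Theta^{-1}\,t^{-\gamma}.\tag{4.2.2}$$

*Step 3.* We have $B\oplus V\simeq B\oplus K=B\oplus K_P\oplus K_{\mathbb Z^m\setminus P}$. The automorphism exchanging $B$ and $K_P$ conjugates $g$ into $1\oplus s_P$, which is a commutator by (4.2.2). Q.E.D.

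**(4.3) Nonexistence.** Fix $\lambda\in F^*$ with $|\lambda|\ne1$. Let $\sigma$ be the automorphism of $K$ which sends $t_2$ to $t_1t_2$ and fixes $F$ and the other $t_j$. It acts on $V=K^r$ coordinatewise. Let $\Gamma\subset GL(V)$ be the group generated by $\lambda,t_1,t_2,\sigma$. Then $\lambda$ is central in $\Gamma$, and
$$t_1=\sigma\,t_2\,\sigma^{-1}\,t_2^{-1}.\tag{4.3.1}$$
All elements of $\Gamma$ permute the terms of the $t_m$-adic filtration. So they also satisfy the restriction on automorphisms imposed in the introduction of [OP2].

The following is the precise form of Theorem B.

**(4.3.2) Theorem.** *Let $m\ge2$ and $V=K^r$.*

*(a) Let $M$ be a $\Gamma$-covariant Heisenberg module satisfying the Fubini condition along the class of $\mathcal O^r$. Then $E(\mathcal O^r)$ is zero or infinite-dimensional.*

*(b) Let $N$ be a direct summand of $V$. There is a $GL(V)$-covariant Heisenberg module satisfying the Fubini condition along the class of $N$, with $0<\dim E(N)<\infty$, if and only if $N$ has finite dimension or finite codimension.*

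*Proof:* (a) Suppose that $d=\dim E(\mathcal O^r)$ is finite and nonzero. Since $t_1\mathcal O^r$ has codimension $r$ in $\mathcal O^r$, Proposition 3.3.2 gives $c(t_1)^d=|\lambda|^{rd}\ne1$. But $c(t_1)=1$ by (4.3.1) and (3.3.1).

(b) If $N$ has infinite dimension and infinite codimension, the same argument applies to the element $g$ of (4.2.1). Otherwise the class of $N$ is that of $0$ or that of $V$. This class is preserved by $GL(V)$, and (2.3.1) provides the module. Q.E.D.

Part (b) applies to $K_\Sigma\subset K$ whenever $\Sigma$ and its complement are infinite. Examples are the valuation rings with residue fields $F((t_1))\cdots((t_j))$, $0\le j<m$, and the subspaces $F((t_1))\cdots[[t_j]]\cdots((t_m))$.

**(4.4) Other forms of the obstruction.** We now assume nothing about Haar measures. Let $V=K$, and let $M_1,R_t,R_\lambda$ be as in (3.3.3). The field $k=\mathcal O'/\mathfrak m$ is a subquotient of $K$, stable under $t_1$ and $\lambda$.

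**(4.4.1) Proposition.** *Let $T$ be a projective representation of $\Gamma$ on a vector space $M$. Every linear map $M\to M_1$ or $M_1\to M$ which intertwines $T_{t_1},T_\lambda$ with $R_t,R_\lambda$ up to nonzero scalars is zero. The same holds for the dual of $M_1$.*

*Proof:* The operators $T_{t_1}$ and $T_\lambda$ commute, by (4.3.1). The operators $R_t$ and $R_\lambda$ commute up to the factor $|\lambda|\ne1$. Q.E.D.

So a projective representation of $\Gamma$ cannot be obtained as an equivariant inductive or projective limit of the 2-dimensional spaces of subquotients, twisted by lines, unless the structure map for $k$ vanishes.

Next, write $K=k\oplus V'$, where $V'$ consists of the series with no terms on the $t_1$-axis. One might hope for an irreducible theory compatible with this decomposition.

**(4.4.2) Proposition.** *Let $M'$ be a nonzero complete Heisenberg module over $V'$, and let $M=M_1\widehat\otimes M'$ be the completed projective tensor product. Suppose that every continuous operator on $M$ commuting with all $\tau_v$ and $\chi_f$ is a scalar. Then $M$ is not $GL(K)$-covariant.*

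*Proof:* First, a continuous operator on $M_1$ commuting with the Heisenberg action is a scalar. Indeed, for each lattice $U$ its transpose acts on the line $E(U)$ by a scalar. These scalars agree, because the transpose commutes with the maps $I$. Finally, the translates of Haar measures separate the points of $M_1$.

Suppose that $M$ is covariant. Let $g$ act as $t_1$ on $k$ and as the identity on $V'$. This is the element $s_P$ for $u=e_1$, $v=-e_1$, so $c(g)=1$ by (4.2.2). By hypothesis, $T_g$ is proportional to $R_t\otimes1$.

The operator $Z=T_\lambda(R_\lambda\otimes1)^{-1}$ commutes with the Heisenberg operators of $k$. Let $\varphi'\in M'$, and let $\ell'$ be a continuous functional on $M'$. By the first paragraph, the operator $\varphi\mapsto(1\otimes\ell')Z(\varphi\otimes\varphi')$ on $M_1$ is a scalar. In particular it commutes with $R_t$.

The space $M_1$ is nuclear, being a projective limit of nuclear spaces. So the maps $1\otimes\ell'$ separate the points of $M$ (see [T]). Hence $Z$ commutes with $R_t\otimes1$. Now (3.3.3) gives $c(g)=|\lambda|$, a contradiction. Q.E.D.

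**(4.4.3) Remark.** Requiring smoothness instead leads to no theory at all; compare [GK]. For $m=1$, every continuous functional on $M_1$ has the following property. Along any strictly increasing sequence of exponents $\gamma$, it is eventually fixed by $\tau_{at^\gamma}$ and $\chi_{at^\gamma}$ for all $a\in F$.

For $m\ge2$, no nonzero functional on any Heisenberg module has this property. For $j$ large, it would be fixed by the translations along $t_1^it_2^j$ for all $i$. For this $j$ and $i\ll0$, it would also be fixed by the characters along the dual monomial $t_1^{-1-i}t_2^{-j}$. This contradicts the commutation relation.

**(4.5) Sharpness.** None of the hypotheses in Theorem B can be dropped. By (2.3.1), a module exists if $m=1$ and $N$ is a lattice, or if the extension of $GL(V)$ is allowed to be noncentral. By (4.1.1), it exists for $N=\mathcal O^r$ if the group is $GL_r(K)$.

If $E(N)$ may have infinite dimension, take the product of the spaces $M_{h_N}(V)$ over all closed $N$, each formed for the class of $N$. It satisfies the Fubini condition and carries a linear action of $\operatorname{Aut}(V)$.

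If the Fubini condition is omitted, let $D$ be the direct sum, over all closed $N$, of the Heisenberg representations algebraically induced from the trivial character of $N\oplus N^\perp$. Let $M$ be the algebraic dual of $D$, with the weak topology. Then $\operatorname{Aut}(V)$ acts linearly. Moreover $\dim E(N)=1$ for all $N$. Indeed, $N\oplus N^\perp$ acts on the standard basis lines of the other summands with infinite orbits, and on those of its own summand by distinct characters.

## References

[AK] S. Arkhipov, K. Kremnizer, 2-gerbes and 2-Tate spaces, arXiv:0708.4401.

[D] A. Deitmar, Harmonic analysis over adelic spaces, arXiv:0708.0322.

[F] I. Fesenko, Analysis on arithmetic schemes I, *Documenta Math.*, Extra Volume Kato (2003), 261–284.

[FZ] E. Frenkel, X. Zhu, Gerbal representations of double loop groups, arXiv:0810.1487.

[GK] D. Gaitsgory, D. Kazhdan, Representations of algebraic groups over a 2-dimensional local field, arXiv:math/0302174.

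[K] M. Kapranov, Semiinfinite symmetric powers, arXiv:math/0107089.

[Kz] D. Kazhdan, Fourier transform over local fields, *Milan J. Math.* **74** (2006), 213–225.

[LZ] D. Liu, Y. Zhu, LCA(2), Weil index, and product formula, arXiv:1708.09205.

[Ma] G. W. Mackey, On infinite-dimensional linear spaces, *Trans. Amer. Math. Soc.* **57** (1945), 155–207.

[Mi] J. Milnor, Introduction to Algebraic K-theory, Princeton Univ. Press, 1971.

[Mo] M. Morrow, Integration on valuation fields over local fields, *Tokyo J. Math.* **33** (2010), arXiv:0712.2172.

[MZ] X. Ma, J. Zhu, Invariant measures on smooth algebraic groups over higher local fields, arXiv:2610.11468.

[O] D. V. Osipov, Adeles on $n$-dimensional schemes and categories $C_n$, *Internat. J. Math.* **18** (2007), 269–279.

[OP1] D. V. Osipov, A. N. Parshin, Harmonic analysis on local fields and adelic spaces I, arXiv:0707.1766.

[OP2] D. V. Osipov, A. N. Parshin, Harmonic analysis on local fields and adelic spaces II, arXiv:0912.1577.

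[OP3] D. V. Osipov, A. N. Parshin, Representations of the discrete Heisenberg group on distribution spaces of two-dimensional local fields, arXiv:1510.02423.

[P] A. N. Parshin, Higher dimensional local fields and L-functions, arXiv:math/0012151.

[S] S. Saito, On Previdi's delooping conjecture for K-theory, *Algebra & Number Theory* **9** (2015), 1–11.

[SD] M. R. Stein, R. K. Dennis, $K_2$ of radical ideals and semi-local rings revisited, in: Lecture Notes in Math. **342**, Springer-Verlag, 1973, p. 281–303.

[T] F. Trèves, Topological Vector Spaces, Distributions and Kernels, Academic Press, 1967.
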